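\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle_0}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Proof of a reentrant phase diagram in a quantum rotor model of {\em ortho-para} hydrogen}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mean-field theory predicts that solid H$_2$ and D$_2$ with an equilibrated {\it ortho-para} ratio can order on heating. We prove this effect for a three-dimensional lattice of quantum rotors coupled through one quadrupole component. The nuclear spin weights are the physical ones, and all rotational levels and all fluctuations are kept. For H$_2$ with 26 interacting neighbors and a total coupling between $10.1B$ and $10.5B$, where $B$ is the rotational constant, the crystal is disordered at and near $T=0$, has long-range order at $T=5B/7$, and is disordered again at high temperature. Explicit reentrant windows are also obtained for HD and D$_2$ with exponentially decaying couplings.
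\end{abstract}
\maketitle

A molecule in compressed solid hydrogen is a quantum rotor whose angular momentum $J$ has the parity dictated by its nuclear spin~\cite{Silvera}. The $J=0$ state is spherical and can be polarized only at a cost in kinetic energy, whereas the $J=1$ states carry a permanent quadrupole moment. Heating populates the latter, and may thereby create orientational order that is absent in the ground state. Such {\em reentrance} was predicted~\cite{Freiman91} and observed~\cite{Moshary} in HD, where all $J$ are allowed. Het\'enyi, Scandolo, and Tosatti~\cite{HST} argued that it also occurs in H$_2$ and D$_2$ once the {\em ortho-para} ratio reaches equilibrium.

The theory behind this prediction is of mean-field type~\cite{HST,Freiman05,FHT,Hetenyi09}, supported by quantum Monte Carlo studies of a related planar model~\cite{QMC}. Rigorous work on rotors and anharmonic crystals gives order at strong coupling~\cite{DLP,PK} and its absence at weak coupling~\cite{KKK}. Order induced by heating has recently been proved in classical lattice models~\cite{entropic}. We know of no proof of reentrance for quantum rotors. The difficulty is that order and disorder must be established at the {\em same} coupling. The free-rotor susceptibility rises on heating by only about 37\% in H$_2$ and 10\% in D$_2$, so both bounds have to be nearly sharp.

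Here we derive two such bounds. The first excludes order at low temperature on any lattice, up to $14/15$ of the mean-field critical coupling. The second shows that interactions cannot push the local susceptibility of the mixture appreciably below its free value, which forces order through an infrared bound. The two ranges overlap for all three isotopes.

With $B=k_B=1$, the Hamiltonian is
\begin{equation}
H=\sum_i L_i^2-\sum_{i<j}U_{ij}Q_iQ_j-b\sum_iQ_i .
\label{H}
\end{equation}
Here $Q=x^2-y^2=\sin^2\theta\cos2\phi$ for a molecular axis $(x,y,z)$ on the unit sphere, $U_{ij}\ge0$, $K=\max_i\sum_jU_{ij}$, and $0\le b\le1$. In the thermal trace every odd-$J$ molecule carries the relative nuclear weight $r$, equal to $3$ for H$_2$, $1$ for HD, and $1/2$ for D$_2$. The order parameter is
\[
m^*=\lim_{b\downarrow0}\liminf_{N\to\infty}N^{-1}\sum_i\langle Q_i\rangle .
\]
The calculations of Refs.~\cite{HST,FHT} also retain a single quadrupole component, $Y_{20}$. We retain $\mathrm{Re}\,Y_{22}$, so that $m^*>0$ breaks the exact symmetry $x\leftrightarrow y$.

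To obtain order we use the periodic simple cubic lattice of even side, with
\begin{equation}
U_{ij}\propto\prod_{\alpha=1}^3v(i_\alpha-j_\alpha),\qquad i\ne j .
\label{U}
\end{equation}
The first choice is $v(0)=2$, $v(\pm1)=1$, and $v=0$ otherwise. It couples the 26 first, second, and third neighbors in the ratio $4:2:1$. The second is $v(n)=\xi^{|n|}$ with $0<\xi<1$, periodized. Let $W$ be the Brillouin zone average of $K/[K-\hat U(k)]$.

{\it Theorem.} (a) For arbitrary couplings with $K<21/2$ there are $T_0>0$ and $C$, depending only on $K$ and $r$, such that $\langle Q_i\rangle\le Cb$ in every finite system for $0\le T\le T_0$. For $T>K$ one has $\langle Q_i\rangle\le b/(T-K)$. In both cases $m^*=0$.

(b) For the couplings (\ref{U}), at $T=5/7$,
\begin{equation}
(m^*)^2\ge T\,(\chi_r-W/K),
\label{order}
\end{equation}
where $\chi_3=0.1207$, $\chi_1=0.1023$, and $\chi_{1/2}=0.0958$.

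We begin with a path integral that is positive for every $r$. The reflections of $x$, $y$, and $z$ split the states of a rotor into eight sectors. Each sector lives on an octant, with Dirichlet conditions on a set $\Gamma$ of walls and Neumann conditions on the others, and $J$ has the parity of $|\Gamma|$. Let $\mu_0$ be the measure of reflecting Brownian loops of duration $\beta=1/T$ in the octant. The measure of one free molecule is
\[
d\mu=d\mu_0\sum_\Gamma r^{|\Gamma|\bmod2}\,\mathbf 1[\text{the loop avoids }\Gamma].
\]
For a set $A$ of times put $M(A)=\int d\mu\prod_{t\in A}Q(t)$, and define $M_0(A)$ likewise from $\mu_0$.

Condition on the loop folded at the mirror $x=y$. Under $\mu_0$ the signs of $Q$ on the excursions from the mirror are independent and fair. If $\Gamma$ contains both or neither of the walls $x=0$ and $y=0$, the constraint does not involve these signs. The remaining terms combine in pairs into the requirement that all excursions touching these walls have the same sign. Thus $\mu$, and also $\mu-\mu_0$, is a mixture of laws in which the times are grouped into clusters with independent fair signs. Interactions preserve this structure~\cite{ES}, as one sees by writing $QQ'=|QQ'|(2\cdot\mathbf 1[\text{equal signs}]-1)$ and expanding in the indicator. The field $b$ forces some clusters to be positive. In particular, all moments of the $Q_i(t)$ are nonnegative.

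Fix a site $i$, let $\E$ be the expectation with that molecule removed, and set
\[
h(t)=b+\sum_jU_{ij}Q_j(t),\qquad Z(h)=\int d\mu\,e^{\int hQ}.
\]
Since $h$ has nonnegative moments, inequalities between single-rotor moments can be inserted term by term into expansions in $h$.

The following estimate will control rare configurations. Let $w(h)\ge0$ be a weight on loops, invariant under the mirror combined with $h\to-h$. Suppose that for fields bounded by $K+1$
\[
w(h)\le e^{\kappa\int|h-\tilde h|}\,w(\tilde h),\qquad \int d\mu_0\,w(h)\le\delta Z(h).
\]
Then
\begin{equation}
\E\int d\mu_0\,Q(\tau)w(h)\le\kappa\delta\beta\,\langle h\rangle\,\E Z .
\label{rare}
\end{equation}
To see this, condition on the clusters and absolute values of the other molecules. Then $h=h'+h_0$, where $h_0\ge0$ is fixed and $h'$ is symmetric. With $w_\pm=w(h'\pm h_0)$, the left side equals $\frac12\E\int d\mu_0\,Q(w_+-w_-)$, and $|w_+-w_-|\le\kappa(\int h_0)(w_++w_-)$. It is therefore at most $\kappa\delta\,\E[(\int h_0)Z]$. Finally $\E[h'(t)Z]\ge0$, since $Z$ is a series in the signs with nonnegative coefficients.

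The choice $w\,d\mu_0=e^{\int hQ}d\mu$, $\kappa=\delta=1$, gives $\langle Q_i\rangle\le\beta\langle h\rangle$. Since $\langle h\rangle\le b+K\max_j\langle Q_j\rangle$, this proves the high-temperature statement.

At low temperature the usual tool would be Newman's Gaussian inequality~\cite{Newman}, but it fails here. The connected correlation of two pairs of $Q$'s a time $t$ apart decays as $e^{-6t}$, through the state $Y_{20}$, while its Wick bound decays as $e^{-12t}$. We use instead a commutator identity, in the spirit of local Ward identities~\cite{AS}, integrated over time.

Consider the sector $\Gamma=\emptyset$. Let $\av{\cdot}$ be the uniform average on the sphere, which also defines the scalar product. Put $s=\sin^2\theta$, $P=(3s-2)/2$, $G_t=e^{-tL^2}$, and
\begin{equation}
S=[L^2,Q]+5\big(|P\rangle\langle Q|-|Q\rangle\langle P|\big).
\end{equation}
Both $P$ and $Q$ have $J=2$, so $R\equiv[L^2,S]=[L^2,[L^2,Q]]$. We shall compare the operators
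\[
[S,G_\ell]=\int_0^\ell\! G_tRG_{\ell-t}\,dt,\quad
\cQ_\ell=\int_0^\ell\! G_tQG_{\ell-t}\,dt .
\]

Let $\cC$ be the cone of polynomials in $Q$ and $s$ with nonnegative coefficients. Even and odd will refer to parity in $Q$. On these polynomials
\begin{align*}
-L^2={}&4(s-Q^2)\partial_Q^2+8Q(1-s)\partial_Q\partial_s\\
&+4s(1-s)\partial_s^2-6Q\partial_Q+(4-6s)\partial_s .
\end{align*}
The negative terms are diagonal on monomials, so $G_t$ preserves $\cC$. Elements of $\cC$ are also nonnegative combinations of the functions $s^ke^{im\phi}$, with $m$ even and $|m|\le2k$, and
\begin{equation}
L^2s^ke^{im\phi}=\Big[2k(2k+1)-\frac{4k^2-m^2}{s}\Big]s^ke^{im\phi}.
\label{mono}
\end{equation}
The moments $I_n=\av{s^n}$ obey $I_{n+1}/I_n=(2n+2)/(2n+3)$. With the weight $s^n$, the means of $1-s$, $(1-s)^2$, and $P$ are respectively
\[
\epsilon=\frac1{2n+3},\quad \zeta=\frac{3\epsilon^2}{1+2\epsilon},\quad \bar P_n=\frac n{2n+3}.
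\]

Write an even $f\in\cC$ as $\sum_ks^kf_k(\phi)$, and let $\alpha_k$ and $\alpha_k'$ be the $\phi$ averages of $f_k$ and $f_k\cos4\phi$. We call $f$ {\em admissible} if
\begin{gather}
\alpha_k'\ge\gamma_k\alpha_k,\qquad \gamma_k=\frac{k(k-1)}{2(k+1)(k+2)},\label{ad1}\\
\alpha_1\le\min\big(\alpha_0+11\alpha_2,\ \tfrac74\alpha_0+\tfrac{20}9\alpha_2\big).\label{ad2}
\end{gather}
Positive constants are admissible. So is $G_tF$ for every even $F\in Q\cC$. Indeed $\alpha'_k\ge\alpha_k/2$ at $t=0$, and by Eq.~(\ref{mono}) the differences $d_k=\alpha_k'-\gamma_k\alpha_k$ obey
\[
\dot d_k=[4(k+1)^2-16]d_{k+1}-2k(2k+1)d_k,\quad k\ge2,
\]
so they stay nonnegative, while $d_0=d_1=0$. Next, $\alpha_0=\alpha_1=0$ at $t=0$. Hence $(\alpha_0,\alpha_1,\alpha_2)$ is a positive superposition of time translates of the solution starting from $s^2$, which in terms of $q=e^{-6t}$ is
\begin{gather*}
\alpha_2=q^{10/3},\qquad \alpha_1=\tfrac87(q-q^{10/3}),\\
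\alpha_0=\tfrac8{15}-\tfrac{16}{21}q+\tfrac8{35}q^{10/3}.
\end{gather*}
For this solution the two margins in (\ref{ad2}) are $\frac8{15}-\frac{40}{21}q+\frac{433}{35}q^{10/3}$ and $\frac{14}{15}-\frac{52}{21}q+\frac{1186}{315}q^{10/3}$. Their minima exceed $0.17$ and $0.06$.

The core of the argument is the pair of inequalities
\begin{align}
\langle f|[S,G_\ell]|g\rangle&\ge35\,\langle f|\cQ_\ell|g\rangle,\label{int}\\
\langle f|[Q,S]|g\rangle&\le\tfrac{10}3\av{fg}.\label{pt}
\end{align}
The first holds for $f,g\in Q\cC$. The second holds if $f,g\in\cC$ are both odd or both admissible. The ratio of the two constants is the $21/2$ of the theorem.

To prove (\ref{int}) we may take $f$ odd and $g$ even. Let $\omega$ be the ratio of the matrix elements of $R$ and $Q$ between $s^je^{im\phi}$ and $s^ke^{i(m+2)\phi}$. By symmetry it suffices to take $m\ge0$. With $n=j+k$, Eq.~(\ref{mono}) gives
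\begin{multline*}
\tfrac12n(n+1)(\omega-36)=4(2n-3)jk\\
+(2n+3)\big[(4n+1)m(m+2)+2km-2j(m+2)\big].
\end{multline*}
Thus $\omega\ge36$ unless $m=0$ and $k\le2$. Only the part $c_1(t)Q+c_2(t)sQ$ of $G_tf$ can therefore contribute negatively to the integral of $R-35Q$.

For $sQ$ one finds $\omega=36$, $34$, and $35.2$ against $1$, $s$, and $s^2$, and $\omega\ge36$ against higher powers. Against $s^2e^{\pm4i\phi}$ one finds $\omega=184.8$. Since $G_ug$ is admissible and $\gamma_2=1/12$,
\begin{multline*}
(2/I_4)\langle sQ|R-35Q|G_ug\rangle\\
\ge\tfrac98\alpha_0-\alpha_1+149.8\cdot\tfrac{10}{11}\alpha_2'\ge0 .
\end{multline*}

For the term $Q$ we use $R|Q\rangle=(L^2-6)^2|Q^2\rangle$ and $Q^2=\frac4{15}+\frac8{21}P+Y$, where $Y$ has $J=4$. Let $a_0,a_2,a_4$ be the scalar products of these three terms with $g$. With $u=\ell-t$, the contribution is
\[
\int_0^\ell c_1(\ell-u)e^{-6u}\big(a_0e^{6u}-35a_2+161a_4e^{-14u}\big)du .
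\]
The prefactor is nonnegative and nonincreasing in $u$, because $\dot c_1=12c_2-6c_1$. It suffices that the integral of the bracket from $0$ to any $u$ be nonnegative. Take $g$ to be a monomial of degree $n\ge2$. It is divisible by $Q^2$, so the mean of $\cos^22\phi$ with weight $g$ is at least $3/4$. This gives
\begin{gather*}
a_2/a_0=\tfrac57(1-3\epsilon),\\
(a_0+a_2+a_4)/a_0\ge\tfrac{45}{16}(1-2\epsilon+\zeta).
\end{gather*}
As $\zeta\ge7\epsilon^2/3$, we get $a_4-\frac32a_2\ge\frac3{112}(1-10\epsilon+245\epsilon^2)a_0>0$. The integral of the bracket is thus at least $a_2$ times
\[
\tfrac7{30}(e^{6u}-1)-35u+\tfrac{69}4(1-e^{-14u}).
\]
For $u\le0.4$ the last term exceeds $35u$ by concavity. For $u\ge0.4$ it exceeds $17$, while the minimum of the rest is $5.6-\frac{35}6\ln25>-14$. This proves (\ref{int}).

To prove (\ref{pt}), note that $[Q,[L^2,Q]]=8(s-Q^2)$. The left side equals $8\av{(s-Q^2)fg}$ plus
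\begin{align*}
+5\av{PQf}\av{Qg}+(f\leftrightarrow g)&\quad\text{for odd }f,g,\\
-5\av{Q^2f}\av{Pg}+(f\leftrightarrow g)&\quad\text{for even }f,g.
\end{align*}
Let $\rho$ be its ratio to $\av{fg}$ for components of degrees $j\le k$, and let $n=j+k$.

For odd monomials, the first part contributes at most $8(1-\epsilon)-6(1-2\epsilon+\zeta)\le2+4\epsilon$. Log-convexity of the moments of $s$ and of $\cos^22\phi$ gives $\av{Qf}\av{Qg}\le\frac4{15}\av{fg}$. Concavity gives $\bar P_{j+1}+\bar P_{k+1}\le(n+2)/(n+5)$. Since $n\ge2$,
\[
\rho\le\frac{10}3+\frac4{2n+3}-\frac4{n+5}\le\frac{10}3 .
\]

For admissible polynomials we write $8(s-Q^2)=4-4(1-s)^2-4s^2\cos4\phi$. The function $f_j$ increases with $\cos4\phi$. By Chebyshev's inequality and (\ref{ad1}), the first part contributes at most
\begin{equation}
4-4\zeta-4\gamma_k(1-2\epsilon+\zeta),
\label{first}
\end{equation}
and the second part is nonpositive. There are three cases.

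If $k\ge4$, then $\gamma_k\ge1/5$ and $\zeta\ge5\epsilon^2/2$. Hence $\rho\le3.2+1.6\epsilon-12\epsilon^2<10/3$.

If $k=2$ or $3$, then (\ref{first}) is at most $\frac{11}3+\epsilon(\frac23-\frac{13}{2n+5})<\frac{11}3$. Here $f_j$ and $g_k$ are proportional to $1+2c\cos4\phi$ and $1+2c'\cos4\phi$, with $0\le c,c'\le1/2$. Therefore
\[
\frac{5\av{Q^2f}\av{Pg}}{\av{fg}}=\frac52\,\frac{1+c}{1+2cc'}\,\frac{I_{j+2}}{I_{j+k}}\,I_k\bar P_k\ge\frac8{21},
\]
because $I_k\bar P_k=16/105$. Hence $\rho<23/7<10/3$. For $(j,k)=(0,2)$ the same estimates give $\rho\le200/63$.

If $k\le1$, direct evaluation gives $\rho=16/5$, $356/105$, and $68/21$ for $(0,0)$, $(0,1)$, and $(1,1)$. Only $(0,1)$ exceeds $10/3$. Combine it with $(0,2)$ and with half of $(0,0)$. Their total margin in (\ref{pt}) is at least
\[
\tfrac4{105}\,\alpha_0(f)\big[\tfrac74\alpha_0(g)-\alpha_1(g)+\tfrac{20}9\alpha_2(g)\big],
\]
which is nonnegative by (\ref{ad2}). The same holds with $f$ and $g$ exchanged, and (\ref{pt}) follows.

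These inequalities concern matrix elements. To apply them to thermal traces we split a rank-one piece off the propagator, as is done for Markov chains~\cite{Nummelin}. Divide the time circle into slots with lengths in $[\lambda,2\lambda]$, where $\lambda$ is a large constant. Put $\eta=e^{-24\lambda}/4$ and $\Pi=|1\rangle\langle1|$. A set $A$ of odd size cuts the circle into intervals. For an interval $I$ of length $\ell$ containing $k$ whole slots, write
\[
G_I=G_I^0+G_I^1,\qquad G_I^0=[1-(1-\eta)^k]\,\Pi .
\]
Thus $G_I^1$ arises by subtracting $\eta\Pi$ from the propagator of each of these slots.

The operator $G_I^1$ still maps even $F\in Q\cC$ to admissible polynomials. It changes only $\alpha_0$, which is the value at the pole, while $\sum\alpha_k$ is the mean on the equator. Since $F\ge0$, we have $G_\ell F=\av F[1+O(e^{-6\ell})]$ uniformly. The new $\alpha_0$ is therefore at least $[(1-\eta)^k-Ce^{-6\ell}]\av F$. For $k\ge1$ and large $\lambda$ this exceeds $\alpha_1\le Ce^{-6\ell}\av F$.

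The moment $M_0(A)$ is the trace of a cyclic product of $Q$'s and $G_I$'s. Let $X_I$ be this product with $G_I$ omitted, and $X_t$ the product with the $Q$ at $t\in A$ omitted. A superscript 1 will mean that every $G$ is replaced by $G^1$. The trace of a commutator with $S$ vanishes, so
\[
\sum_I\Tr[S,G_I]X_I=\sum_{t\in A}\Tr[Q,S]X_t .
\]
All traces converge because the propagators are smoothing. Subtracting the same identity with superscripts 1 gives
\begin{multline*}
\sum_I\Tr\big\{[S,G_I](X_I-X_I^1)+[S,G_I^0]X_I^1\big\}\\
=\sum_{t\in A}\Tr[Q,S](X_t-X_t^1).
\end{multline*}
Every term of $X-X^1$ contains a factor $\Pi$, and is thus a nonnegative multiple of some $|g\rangle\langle f|$. For $X_I$ the vectors lie in $Q\cC$. For $X_t$ they are both odd or both admissible. Also, if functions are represented by their even and odd parts on $\{Q>0\}$, then $Q$, $G^0$, and $G^1$ have nonnegative kernels, so $\Tr X_t^1\ge0$. Inequalities (\ref{int}) and (\ref{pt}) now yield
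\begin{multline}
\int_0^\beta M_0(A\cup\tau)\,d\tau\le\frac2{21}\sum_{t\in A}M_0(A\setminus t)\\
+\sum_I\Tr\big(\cQ_I-\tfrac1{35}[S,G_I^0]\big)X_I^1 .
\label{main}
\end{multline}

We show that the last sum is a rare contribution in the sense of (\ref{rare}). As $\ell\to\infty$, the operator in parentheses tends to $(\frac16-\frac6{35})(|Q\rangle\langle1|+|1\rangle\langle Q|)$, with all derivatives of its kernel. It reverses parity, and a smooth odd function is bounded by a constant times $|Q|$ times its $C^2$ norm. Its kernel is therefore nonpositive for $\ell$ above some constant $\ell_1$, and such intervals can be dropped. For shorter intervals we drop the commutator. What remains is at most the left side of (\ref{main}) with $\eta\Pi$ subtracted in every slot that misses $A$ and lies farther than $\ell_1$ from $\tau$. Summation over $A$ against $h$ turns this into the weight
\[
w(h)=e^{\int hQ}\prod_{\text{far slots}}\Big(1-\frac\eta{G_{\rm slot}}\,e^{-\int_{\rm slot}hQ}\Big).
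\]
Here $G_{\rm slot}\in[\frac12,2]$ is the heat kernel between the end points of the slot. Since $|h|\le12$, each factor lies in $[\frac12,1-2\eta^2]$. Thus (\ref{rare}) applies with $\kappa=2$ and $\delta=Ce^{-c\beta}$.

The sectors $\Gamma\ne\emptyset$, which include all odd-$J$ states, are also rare. In a bounded field a path of unit duration hits a given wall with probability bounded below, uniformly in its end points. By the Markov property, (\ref{rare}) applies with $\kappa=1$ and $\delta=Ce^{-c\beta}$. Finally, the first term on the right of (\ref{main}) sums to at most $\frac2{21}\E[(\int h)Z]$, because $M_0\le M$. Altogether
\begin{equation}
\langle Q_i\rangle\le\Big(\frac2{21}+C\beta e^{-c\beta}\Big)\Big(b+K\max_j\langle Q_j\rangle\Big).
\end{equation}
Maximizing over $i$ proves (a), with $T=0$ obtained as a limit.

We turn to (b) and set $b=0$, $\beta=7/5$. We shall show that for every $A$ of even size
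\begin{equation}
\int_0^\beta M(A\cup\{0,\tau\})\,d\tau\ge\chi_rM(A).
\label{loc}
\end{equation}
As in Dunlop's treatment of classical vector spins~\cite{Dunlop}, we condition on the polar angle. Let $\nu$ be the loop measure of the $m=0$ polar motion, reflected at the equator, and let $E$ be the indicator that the equator is avoided. Given this loop, $\phi$ is a planar rotor with clock $\int dt/s$ and period $\Lambda=\int_0^\beta dt/s\ge\beta$. Let $Z_+(A)$ and $Z_-(A)$ be its traces over even and odd $m$, with $Q$ inserted at the times $A$. Then $M=M_1+rM_2+rM_3+M_4$, where the $M_c$ are the $\nu$ integrals of $Z_+$, $Z_-$, $EZ_+$, and $EZ_-$.

For sets of even size the planar traces satisfy
\begin{gather}
Z_\pm(A\cup A')Z_\pm(\emptyset)\ge Z_\pm(A)Z_\pm(A'),\label{gin}\\
Z_-(A)Z_+(\emptyset)\ge Z_+(A)Z_-(\emptyset).\label{theta}
\end{gather}
For (\ref{gin}) we follow Ginibre~\cite{Ginibre} and introduce a second copy $\phi'$, with $\psi_\pm=\phi\pm\phi'$. The difference of the two sides is a positive combination of traces with insertions $\cos\psi_+\cos\psi_-$ and $\sin\psi_+\sin\psi_-$, each occurring an even number of times. The momenta $p_\pm=(m\pm m')/2$ are integers, and the energy is $2p_+^2+2p_-^2$. Each trace therefore equals $t_0^2+t_1^2$ for even $m,m'$ and $2t_0t_1$ for odd $m,m'$. Here $t_0$ and $t_1$ are traces of one and the same product over even and odd $p$. Both are sums of Neumann and Dirichlet traces on $[0,\pi/2]$, where sine and cosine are nonnegative, so $t_0,t_1\ge0$.

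For (\ref{theta}), fix the jumps of $m(t)$ and sum over its initial value. The ratio of the odd to the even sum is $\Theta(a+1)/\Theta(a)$ for some $a$, where $\Theta(a)=\sum_{m\ \rm even}e^{-\Lambda(m+a)^2}$. By Jacobi's product formula $\Theta$ is largest at $0$ and smallest at $1$, which gives the claim.

The sum over $m(t)$ also shows that $Z_+(A)$ and $e^\Lambda Z_-(A)$ increase with the path $s(t)$. So does $e^{-\Lambda}$, whereas $E$ decreases. Increasing functionals are positively correlated under each of $\nu$, $e^{-\Lambda}\nu$, and $E\nu$. This is the FKG inequality, which applies because one-dimensional diffusion kernels are totally positive~\cite{FKG}. The three measures have masses $z_e$, $z_o$, and $z_o$, where $z_e$ and $z_o$ are the sums of $e^{-\beta J(J+1)}$ over even and odd $J$. Moreover $Z_+(\emptyset)\le\vartheta=1.0074$ and $2\le e^\Lambda Z_-(\emptyset)\le2\vartheta'$, with $\vartheta'=1.00002$.

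We apply (\ref{gin}) and then FKG, and keep only the lowest level and its transitions in the free two-point functions. The result is $\int M_c(A\cup\{0,\tau\})d\tau\ge\chi^{(c)}M_c(A)$, with
\begin{align*}
\chi^{(1)}&=\frac{4(1-e^{-6\beta})}{45\,\vartheta z_e}>0.08819,\\
\chi^{(2)}&=\frac{e^{-2\beta}}{\vartheta'z_o}\Big[\frac{4\beta}{25}+\frac{32(1-e^{-10\beta})}{875}\Big]>0.2605,\\
\chi^{(3)}&=\frac{4e^{-2\beta}(1-e^{-10\beta})}{175\,\vartheta z_o}>0.02268 .
\end{align*}
The Curie term in $\chi^{(2)}$ comes from the moments $\pm2/5$ of the $J=1$ states. From (\ref{theta}) and FKG we also obtain
\begin{gather*}
\frac{M_2}{M_1}\ge\frac{2z_o}{\vartheta z_e}>0.1206,\qquad
\frac{M_3}{M_1}\le\frac{z_o}{z_e}<0.0609,\\
\frac{M_4}{M_2}\le\frac{z_e-1}{z_o}<0.0037 .
\end{gather*}
Hence (\ref{loc}) follows from
\begin{multline*}
0.08819-\chi_r+0.1206\,[r(0.2605-\chi_r)-0.0037\chi_r]\\
\ge0.0609\,r\,(\chi_r-0.02268),
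\end{multline*}
which the three stated values satisfy.

Let $D_{ij}=\int_0^\beta\langle Q_i(0)Q_j(\tau)\rangle d\tau$. Summing (\ref{loc}) against $h$ gives $D_{ii}\ge\chi_r$. For reflection positive couplings and any positive single-site path measure, the infrared bound~\cite{FILS,DLP,PK} states that $\hat D(k)\le1/[K-\hat U(k)]$ for $k\ne0$. The couplings (\ref{U}) are reflection positive in planes between sites, because $\hat v\ge0$ and $v(n+n'-1)$ is a positive semidefinite kernel on a half of the ring (see also Ref.~\cite{BCC}). Summing over $k$,
\[
\liminf_{N\to\infty}N^{-2}\sum_{ij}D_{ij}\ge\chi_r-W/K .
\]
When the right side is positive this is long-range order, and we conclude by Griffiths' argument~\cite{Griffiths}. The space-time average $\bar Q$ is symmetric and bounded. It therefore exceeds any $a<[T(\chi_r-W/K)]^{1/2}$ with probability bounded below, so that $\ln\langle e^{b\beta N\bar Q}\rangle\ge b\beta Na-C$. Convexity in $b$ gives $m^*\ge a$, and the theorem is proved.

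\begin{table}
\caption{Couplings for which the model is disordered for $0\le T\le T_0$, ordered at $T=5B/7$, and disordered for $T>K$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcc}
 & coupling & $W$ at most & range of $K/B$\\ \hline
H$_2$ & 26 neighbors & 1.21906 & $[10.1,\,10.5)$\\
H$_2$ & $\xi=2/3$ & 1.0422 & $[8.64,\,10.5)$\\
HD & $\xi=2/3$ & 1.0422 & $[10.19,\,10.5)$\\
D$_2$ & $\xi=9/10$ & 1.0029 & $[10.47,\,10.5)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Reentrance thus occurs whenever $W/\chi_r<K<21/2$. The constant $W$ is controlled by Watson's integrals~\cite{Watson}. For 26 neighbors,
\[
W=\frac78\int\frac{d^3k/(2\pi)^3}{1-\prod_\alpha\cos^2(k_\alpha/2)}=\frac78\times1.393203\ldots
\]
For exponential couplings the normalized transform of $v$ is $[1+\sigma(1-\cos k)]^{-1}$, with $\sigma=2\xi/(1-\xi)^2$. This gives
\[
W\le1+\frac1\sigma\int\frac{d^3k/(2\pi)^3}{\sum_\alpha(1-\cos k_\alpha)}<1+\frac{0.5055}\sigma .
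\]
The resulting windows are listed in Table~\ref{tab}. They are sufficient conditions, and the true windows may be wider. At a given range of interaction the proved window is widest for H$_2$ and narrowest for D$_2$, in line with the trend found in Ref.~\cite{HST}. For comparison, mean-field theory for Eq.~(\ref{H}) puts the $T=0$ instability at $K=45/4$.

In summary, reentrance in equilibrated {\em ortho-para} mixtures survives all quantum and thermal fluctuations in the model (\ref{H}). For H$_2$ it does so with interactions that reach only third neighbors. The low-temperature phase has a susceptibility that stays bounded down to $T=0$, so dilute thermal odd-$J$ molecules cannot order it. The proof uses the positivity of the single-component coupling. It does not cover the full quadrupole-quadrupole tensor on close-packed lattices or mixtures of frozen composition, and it does not determine the order of the transitions.

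\end{document}
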